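\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wh}{\widehat{\mathfrak h}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fusion}[3]{\binom{#3}{#1\;\;#2}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Parafermion vertex operator algebras]{A short proof of the
classification and the fusion rules for the parafermion vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Ai, Dong, Jiao and Ren on the quantum
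dimensions, the fusion rules and the classification of the irreducible modules
for the parafermion vertex operator algebra $K(\g,k)$, for every finite
dimensional simple Lie algebra $\g$ and every positive integer $k$. The quantum
dimensions are obtained from $sl_2$-theory, and the classification is deduced
from the fusion rules.
\end{abstract}
\maketitle

\section{Introduction}

This paper revisits the work \cite{ADJR} of Ai, Dong, Jiao and Ren on the
parafermion vertex operator algebra $K(\g,k)$. Starting from the list of
irreducible modules in \cite{DR}, they computed the quantum dimensions, found
all isomorphisms within the list and determined the fusion rules. We give a
simpler proof of these three results, for all $\g$ and $k$. The case $\g=sl_2$
goes back to \cite{ALY} and \cite{DW}.

The algebra $K(\g,k)$ consists of the vectors of the affine vertex operator
algebra $L_{\wg}(k,0)$ which commute with the Heisenberg algebra of a Cartan
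subalgebra. It has its origin in the $Z$-algebras \cite{LW} and in conformal
field theory \cite{ZF}, \cite{G}. It is $C_2$-cofinite \cite{ALY} and rational
\cite{DR}. Its irreducible modules are the spaces $M^{\Lambda,\lambda}$ of
Heisenberg highest weight vectors of weight $\lambda$ in the integrable modules
$L_{\wg}(k,\Lambda)$ \cite{DR}. Here $\Lambda$ runs over the set $P_+^k$ of
dominant weights of level at most $k$, $\lambda\in\Lambda+Q$, and $Q$ is the
root lattice. We write $P$ for the weight lattice and $Q_L$ for the lattice
generated by the long roots.

In \cite{ADJR} the $M^{0,\alpha}$ are first shown to be simple currents, by
means of twisted modules and quantum Galois theory. The irreducible modules are
then counted by a global dimension formula, which depends on the description of
extensions by \'etale algebras \cite{HKL}, \cite{DMNO}. The fusion rules come
last, and their proof uses the classification. Yamada and Yamauchi \cite{YY}
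later recovered the classification and the fusion rules from the theory of
simple current extensions, their twisted modules and the induction tensor
functor of \cite{CKM}. Related categorical treatments are in \cite{CKLR},
\cite[Section 4.4]{CKM} and \cite{DRX}. These later works apply to more general
cosets. For $K(\g,k)$ the theory of extensions can be bypassed, as follows.

We first prove (Theorem \ref{qdim}) that
$$\qdim_{K(\g,k)}M^{\Lambda,\lambda}=\qdim_{L_{\wg}(k,0)}L_{\wg}(k,\Lambda).$$
The point is that the left side is independent of $\lambda$. Along a root
string, the weight multiplicities of a finite dimensional $\g$-module do not
increase beyond the midpoint, so neither does the quantum dimension. But the
quantum dimension is periodic in $\lambda$, and hence it is constant. This
remark replaces the orbifold theory in \cite{ADJR}. Both of its ingredients are
classical \cite{K}, and the asymptotics of the string functions is known from
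their modular transformations \cite{KP}, which we do not need here.

Next we prove (Theorem \ref{fusion}) that
$$M^{\Lambda^1,\lambda}\boxtimes M^{\Lambda^2,\mu}\cong
\bigoplus_{\Lambda^3}N_{\Lambda^1,\Lambda^2}^{\Lambda^3}M^{\Lambda^3,\lambda+\mu},$$
where the $N_{\Lambda^1,\Lambda^2}^{\Lambda^3}$ are the fusion rules of
$L_{\wg}(k,0)$. The idea of bounding the fusion rules from below and then
comparing quantum dimensions is taken from \cite{DW} and \cite{ADJR}. The
difference is that the classification is not used. We only need to distinguish
modules with the same second index, and a short argument of the kind found in
\cite{DM} and \cite{DY} does this.

The classification (Theorem \ref{class}) is now a corollary. The isomorphisms
found in \cite{DR} are the only ones, and the number of irreducible modules is
$$\frac{|P_+^k|\,|Q/kQ_L|}{|P/Q|}.$$
Indeed, fusing with $M^{0,\alpha}$ and reading the conformal weight modulo $\Z$
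recovers $\ip{\lambda}{\alpha}/k$ modulo $\Z$ from the module
$M^{\Lambda,\lambda}$. This invariant is the familiar monodromy charge, which
also appears in \cite{CKLR} and \cite{YY}.

We quote two substantial theorems. One is the theorem of \cite{DR}, which relies
on \cite{CM} and \cite{KM}. The other is the multiplicativity of quantum
dimensions \cite{DJX}, which relies on the Verlinde formula \cite{H}. Both are
also starting points of \cite{ADJR}, and no result proved in \cite{ADJR} is
used. Apart from what enters these two theorems, the proof needs no twisted
modules, lattice vertex operator algebras, algebras in tensor categories or
global dimensions, and it treats all root systems at once.

Section 2 contains the general facts that we quote, and Section 3 those
concerning $K(\g,k)$. The quantum dimensions are found in Section 4. Section 5
gives the fusion rules and then the classification.

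\section{Quantum dimensions and intertwining operators}

In this section we state the results on a general vertex operator algebra $U$
that will be needed. Our terminology is that of \cite{FHL} and \cite{LL}.
Consider the following conditions.
\begin{enumerate}
\item[(V1)] $U$ is simple, $U=\bigoplus_{n\geq0}U_n$ and $U_0=\C{\bf 1}$.
\item[(V2)] $U$ is rational and $C_2$-cofinite.
\item[(V3)] Every irreducible module not isomorphic to $U$ has positive
conformal weight.
\end{enumerate}
They imply that $U$ is self dual, since its contragredient module has conformal
weight $0$.

Assume (V1)--(V3). For irreducible modules $M,N,X$, the multiplicity of $X$ in
$M\boxtimes N$ is the dimension of the space $I_U\fusion{M}{N}{X}$ of
intertwining operators. The character $\ch_qM=\tr_Mq^{L(0)}$ converges for
$0<q<1$ \cite{Z}, and the quantum dimension is
$$\qdim_UM=\lim_{q\to1^-}\frac{\ch_qM}{\ch_qU}.$$
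The usual factor $q^{-c/24}$ cancels in this ratio, so we omit it. Quantum
dimensions are additive on direct sums.

\begin{thm}[{\cite[Lemma 4.2, Proposition 4.9]{DJX}}]\label{DJX}
Suppose that $U$ satisfies {\rm (V1)--(V3)} and that $M,N$ are irreducible
$U$-modules. Then $\qdim_UM$ exists, $0<\qdim_UM<\infty$, and
$$\qdim_U(M\boxtimes N)=\qdim_UM\cdot\qdim_UN.$$
\end{thm}

The next three facts are elementary consequences of the Jacobi identity. See
\cite[Proposition 4.5.6]{LL}, \cite[Section 4.7]{LL} and
\cite[Proposition 11.9]{DL}, respectively.

\begin{prop}\label{basic}
Let $U$ be a vertex operator algebra and $w$ a vector in a $U$-module $M$.

{\rm (1)} The submodule generated by $w$ is spanned by the vectors $a_nw$ with
$a\in U$ and $n\in\Z$.

{\rm (2)} If $L(-1)w=0$, then $a\mapsto a_{-1}w$ is a module homomorphism
$U\to M$.

{\rm (3)} If $M,N$ are irreducible and $0\ne\Y\in I_U\fusion{M}{N}{X}$, then
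$\Y(u,z)v\neq0$ for all nonzero $u\in M$ and $v\in N$.
\end{prop}

\section{Parafermion vertex operator algebras and their modules}

In this section we fix notation and state the theorem of \cite{DR}.

Let $\g$ be a finite dimensional simple Lie algebra of rank $l$, with Cartan
subalgebra $\h$ and root system $\Delta$. We identify $\h$ with $\h^*$ by the
invariant form $\ip{\cdot}{\cdot}$ for which the long roots have square length
$2$, and put $\alpha^\vee=2\alpha/\ip{\alpha}{\alpha}$. Let
$\alpha_1,\dots,\alpha_l$ be the simple roots, $\Lambda_1,\dots,\Lambda_l$ the
fundamental weights, and $\theta=\sum_ia_i\alpha_i$ the highest root. Set
$$I=\{0\}\cup\{i\mid a_i=1\},\qquad \Lambda_0=0.$$
The dual of a lattice $L$ is denoted by $L^\circ$.

\begin{lem}\label{lattice}
The lattice $Q_L$ is the coroot lattice. The $\Lambda_i$ with $i\in I$ form a
system of representatives for $Q^\circ/Q_L$, and $|I|=|P/Q|$.
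\end{lem}

\begin{proof}
A long root is its own coroot. If $\alpha$ is a short root, choose a long root
$\beta$ with $\ip{\alpha}{\beta}\ne0$; this is possible because the long roots
span $\h$. The integer $\ip{\alpha}{\beta}$ has absolute value less than $2$, so
$\pm\alpha^\vee=\beta-s_\alpha\beta\in Q_L$, where $s_\alpha$ is the reflection
in $\alpha$. This proves the first statement. It gives $Q_L^\circ=P$, and so
$|Q^\circ/Q_L|=|P/Q|$.

The nonzero classes of the coweight lattice $Q^\circ$ modulo the coroot lattice
are represented, once each, by the fundamental coweights with $a_i=1$
\cite[Chapter VI, \S2.3]{B}. The coefficient of $\alpha_i^\vee$ in
$\theta=\theta^\vee$ is the integer $a_i\ip{\alpha_i}{\alpha_i}/2$. So
$\alpha_i$ is long when $a_i=1$, and the corresponding coweight is $\Lambda_i$.
\end{proof}

Fix a positive integer $k$, and let $P_+^k$ consist of the dominant
$\Lambda\in P$ with $\ip{\Lambda}{\theta}\le k$. We abbreviate
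$$V=L_{\wg}(k,0),\qquad W^\Lambda=L_{\wg}(k,\Lambda)\quad(\Lambda\in P_+^k).$$
The algebra $V$ satisfies (V1)--(V3), and the $W^\Lambda$ are its irreducible
modules, pairwise inequivalent \cite{FZ}, \cite{Z}. We denote its Virasoro
operators by $L_\aff(n)$ and the conformal weight of $W^\Lambda$ by $n_\Lambda$.
For a $V$-module $W$, let $W(\lambda)$ be the subspace of $\h$-weight $\lambda$.
The weights of $W^\Lambda$ lie in $\Lambda+Q$. Put
$$M^{\Lambda,\lambda}=\{w\in W^\Lambda(\lambda)\mid h(n)w=0
\text{ for all }h\in\h,\ n>0\}.$$
The parafermion vertex operator algebra is $K=K(\g,k)=M^{0,0}$. Its vertex
operators commute with all $h(n)$. Its Virasoro operators are
$L(n)=L_\aff(n)-L_\h(n)$, where the $L_\h(n)$ come from the conformal vector
$\frac1{2k}\sum_jh_j(-1)^2{\bf 1}$ of the Heisenberg subalgebra $M_{\wh}(k)$ and
$\{h_j\}$ is an orthonormal basis of $\h$. We have $V(0)=M_{\wh}(k)\otimes K$
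and, as $V(0)$-modules,
\begin{equation}\label{dec}
W^\Lambda(\lambda)=M_{\wh}(k,\lambda)\otimes M^{\Lambda,\lambda},
\end{equation}
where $M_{\wh}(k,\lambda)$ is the Fock module of highest weight $\lambda$. On
$M^{\Lambda,\lambda}$,
\begin{equation}\label{vir}
L_\h(0)=\frac{\ip{\lambda}{\lambda}}{2k},\qquad L_\h(-1)=\frac1k\lambda(-1).
\end{equation}

\begin{thm}[{\cite[Sections 4 and 5]{DR}, \cite{ALY}}]\label{DR}
{\rm (1)} The algebra $K$ is rational and $C_2$-cofinite.

{\rm (2)} The $M^{\Lambda,\lambda}$ with $\Lambda\in P_+^k$ and
$\lambda\in\Lambda+Q$ are irreducible $K$-modules, and every irreducible
$K$-module is isomorphic to one of them.

{\rm (3)} $M^{\Lambda,\lambda}\cong M^{\Lambda,\lambda+k\beta}$ for
$\beta\in Q_L$.

{\rm (4)} For $i\in I$ and $\Lambda\in P_+^k$ there is $\Lambda^{(i)}\in P_+^k$
such that $M^{\Lambda,\lambda}\cong M^{\Lambda^{(i)},\lambda+k\Lambda_i}$ for
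all $\lambda\in\Lambda+Q$.
\end{thm}

In (4), $\Lambda^{(0)}=\Lambda$, and in general
$W^{\Lambda^{(i)}}\cong W^{k\Lambda_i}\boxtimes W^\Lambda$ \cite{L}.

We check that Theorem \ref{DJX} applies to $K$. Conditions (V1) and (V2) follow
from Theorem \ref{DR} and the inclusion $K\subset V$. Condition (V3) follows by
the usual unitarity argument. The module $W^\Lambda$ has a positive definite
contravariant Hermitian form \cite[Theorem 11.7]{K}, for which $L(-n)$ is adjoint
to $L(n)$. If $w\neq0$ has the lowest conformal weight $r$ in
$M^{\Lambda,\lambda}$, then $\|L(-1)w\|^2=2r\|w\|^2$. Hence $r\ge0$, and $r=0$
forces $M^{\Lambda,\lambda}\cong K$ by Proposition \ref{basic}(2).

\section{Quantum dimensions of the irreducible modules}

In this section we compute $\qdim_KM^{\Lambda,\lambda}$ from the definition. Put
$\varphi(q)=\prod_{n\geq1}(1-q^n)$. By \eqref{dec},
\begin{equation}\label{char}
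\tr_{W^\Lambda(\lambda)}q^{L_\aff(0)}
=\varphi(q)^{-l}\,q^{\ip{\lambda}{\lambda}/2k}\,\ch_qM^{\Lambda,\lambda}.
\end{equation}

\begin{lem}\label{const}
For $\Lambda\in P_+^k$, the number $d(\lambda)=\qdim_KM^{\Lambda,\lambda}$ is the
same for all $\lambda\in\Lambda+Q$.
\end{lem}

\begin{proof}
Let $\alpha\in\Delta$, and suppose first that $\ip{\lambda}{\alpha}\ge0$. Each
eigenspace of $L_\aff(0)$ in $W^\Lambda$ is a finite dimensional $\g$-module. As
$\ip{\lambda+\alpha}{\alpha}>0$, $sl_2$-theory shows that a root vector for
$-\alpha$ maps its $(\lambda+\alpha)$-weight space injectively into its
$\lambda$-weight space. So \eqref{char} gives, for $0<q<1$,
$$q^{\ip{\lambda+\alpha}{\lambda+\alpha}/2k}\ch_qM^{\Lambda,\lambda+\alpha}
\le q^{\ip{\lambda}{\lambda}/2k}\ch_qM^{\Lambda,\lambda}.$$
Dividing by $\ch_qK$ and letting $q\to1^-$, we get
$d(\lambda+\alpha)\le d(\lambda)$.

By Theorem \ref{DR}(3), neither side of this inequality changes when a multiple
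of $k\alpha^\vee\in kQ_L$ is added to $\lambda$. The assumption
$\ip{\lambda}{\alpha}\geq0$ can therefore be dropped. Replacing
$(\lambda,\alpha)$ by $(\lambda+\alpha,-\alpha)$ gives the opposite inequality.
Since the roots generate $Q$, the lemma follows.
\end{proof}

\begin{thm}\label{qdim}
If $\Lambda\in P_+^k$ and $\lambda\in\Lambda+Q$, then
$\qdim_KM^{\Lambda,\lambda}=\qdim_VW^\Lambda$.
\end{thm}

\begin{proof}
Let $d_\Lambda$ be the constant of Lemma \ref{const}. Note that $d_0=1$, because
$M^{0,0}=K$. Put
$\Theta_\Lambda(q)=\sum_{\lambda\in\Lambda+Q}q^{\ip{\lambda}{\lambda}/2k}$.
Summing \eqref{char} over $\lambda$ gives
$$\frac{\varphi(q)^l\ch_qW^\Lambda}{\Theta_\Lambda(q)\ch_qK}
=\sum_{\lambda\in\Lambda+Q}
\frac{q^{\ip{\lambda}{\lambda}/2k}}{\Theta_\Lambda(q)}\cdot
\frac{\ch_qM^{\Lambda,\lambda}}{\ch_qK}.$$
By Theorem \ref{DR}(3), the right side is a weighted average of finitely many
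functions, each of which tends to $d_\Lambda$ as $q\to1^-$. So it tends to
$d_\Lambda$ as well. Dividing by the same identity for $\Lambda=0$, we obtain
$$\lim_{q\to1^-}\frac{\ch_qW^\Lambda}{\ch_qV}\cdot
\frac{\Theta_0(q)}{\Theta_\Lambda(q)}=d_\Lambda.$$
Finally $\Theta_0/\Theta_\Lambda\to1$. Indeed, if $c$ is the covolume of $Q$,
then for every $\Lambda$ the quantity $c\,t^l\Theta_\Lambda(e^{-t^2})$ is a
Riemann sum, converging as $t\to0^+$, for the integral of $e^{-\ip{x}{x}/2k}$
over the real span of $Q$.
\end{proof}

The quantum dimension of $W^\Lambda$ is classical \cite[Chapter 13]{K}. With
$\rho=\sum_{i=1}^l\Lambda_i$ and $h^\vee$ the dual Coxeter number, it gives
$$\qdim_KM^{\Lambda,\lambda}=\prod_{\alpha>0}
\frac{\sin\bigl(\pi\ip{\Lambda+\rho}{\alpha}/(k+h^\vee)\bigr)}
{\sin\bigl(\pi\ip{\rho}{\alpha}/(k+h^\vee)\bigr)}.$$

\section{The fusion rules and classification of the irreducible modules}

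In this section we obtain the fusion rules from two lemmas and then deduce the
classification. The first lemma separates the modules with a given second index.

\begin{lem}\label{separate}
Let $\Lambda,\Lambda'\in P_+^k$ and $\lambda\in(\Lambda+Q)\cap(\Lambda'+Q)$. If
$M^{\Lambda,\lambda}\cong M^{\Lambda',\lambda}$, then $\Lambda=\Lambda'$.
\end{lem}

\begin{proof}
By \eqref{dec} there is an isomorphism
$f:W^\Lambda(\lambda)\to W^{\Lambda'}(\lambda)$ of $V(0)$-modules. Take
$0\ne w\in W^\Lambda(\lambda)$, and let $X$ be the $V$-submodule of
$W^\Lambda\oplus W^{\Lambda'}$ generated by $(w,fw)$. By Proposition
\ref{basic}(1), $X(\lambda)$ is spanned by the vectors $a_n(w,fw)$ with
$a\in V(0)$, so it lies in the graph of $f$. Thus $X$ is a proper submodule
contained in neither summand. A direct sum of two inequivalent irreducible
modules has no such submodule.
\end{proof}

Write $N_{\Lambda^1,\Lambda^2}^{\Lambda^3}
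=\dim I_V\fusion{W^{\Lambda^1}}{W^{\Lambda^2}}{W^{\Lambda^3}}$. The second lemma
is the lower bound used in \cite{ADJR}, where it is derived from \cite{ADL} and
the fusion rules of lattice vertex operator algebras. We prove it directly.

\begin{lem}\label{bound}
Let $\Lambda^1,\Lambda^2,\Lambda^3\in P_+^k$, $\lambda\in\Lambda^1+Q$ and
$\mu\in\Lambda^2+Q$. Then
$$N_{\Lambda^1,\Lambda^2}^{\Lambda^3}\le\dim
I_K\fusion{M^{\Lambda^1,\lambda}}{M^{\Lambda^2,\mu}}{M^{\Lambda^3,\lambda+\mu}}.$$
In particular, $N_{\Lambda^1,\Lambda^2}^{\Lambda^3}\neq0$ implies
$\lambda+\mu\in\Lambda^3+Q$.
\end{lem}

\begin{proof}
Let $\pi:W^{\Lambda^3}\to M^{\Lambda^3,\lambda+\mu}$ be the projection, given by
\eqref{dec}, which kills the other weight spaces and the images of the $h(n)$
with $n<0$. It commutes with the action of $K$. Put $s=\ip{\lambda}{\mu}/k$. For
$\Y\in I_V\fusion{W^{\Lambda^1}}{W^{\Lambda^2}}{W^{\Lambda^3}}$ define
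$$\overline{\Y}(u,z)v=z^{-s}\,\pi\Y(u,z)v
\qquad(u\in M^{\Lambda^1,\lambda},\ v\in M^{\Lambda^2,\mu}).$$
Lower truncation and the Jacobi identity for $K$ pass from $\Y$ to
$\overline\Y$. For the derivative property we use the iterate formula
$$\Y(\lambda(-1)u,z)v=\sum_{n<0}z^{-n-1}\lambda(n)\Y(u,z)v
+\sum_{n\geq0}z^{-n-1}\Y(u,z)\lambda(n)v.$$
The first sum is killed by $\pi$, and the second equals $ks\,z^{-1}\Y(u,z)v$.
Since $L(-1)u=L_\aff(-1)u-\frac1k\lambda(-1)u$ by \eqref{vir},
$$\overline\Y(L(-1)u,z)v=z^{-s}\Bigl(\frac{d}{dz}-\frac sz\Bigr)\pi\Y(u,z)v
=\frac{d}{dz}\overline\Y(u,z)v.$$
So $\overline\Y$ is an intertwining operator for $K$.

It remains to see that the linear map $\Y\mapsto\overline\Y$ is injective. Let
$\Y,u,v$ be nonzero. Then $\Y(u,z)v\ne0$ by Proposition \ref{basic}(3). Choose
$r$ such that the coefficient $w$ of $z^r$ in this series is nonzero, while the
coefficients of $z^{r-1},z^{r-2},\dots$ vanish. For $h\in\h$ and $n\geq0$, the
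commutator formula gives
$$h(n)\Y(u,z)v=\bigl(\ip{\lambda}{h}z^n+\delta_{n,0}\ip{\mu}{h}\bigr)\Y(u,z)v.$$
Comparing coefficients of $z^r$ shows that $w\in M^{\Lambda^3,\lambda+\mu}$.
Hence $\pi w=w\neq0$, and $\overline\Y\ne0$.
\end{proof}

\begin{thm}\label{fusion}
For $\Lambda^1,\Lambda^2\in P_+^k$, $\lambda\in\Lambda^1+Q$ and
$\mu\in\Lambda^2+Q$,
$$M^{\Lambda^1,\lambda}\boxtimes M^{\Lambda^2,\mu}\cong
\bigoplus_{\Lambda^3\in P_+^k}N_{\Lambda^1,\Lambda^2}^{\Lambda^3}
M^{\Lambda^3,\lambda+\mu}.$$
The modules $M^{\Lambda^3,\lambda+\mu}$ with
$N_{\Lambda^1,\Lambda^2}^{\Lambda^3}\ne0$ are irreducible and pairwise
inequivalent.
\end{thm}

\begin{proof}
The last statement follows from Theorem \ref{DR}(2) and Lemmas \ref{separate}
and \ref{bound}. Together with Lemma \ref{bound}, it shows that the right side
is a direct summand of the left side. By Theorem \ref{qdim} and by Theorem
\ref{DJX} for $K$ and for $V$, both sides have quantum dimension
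$$\qdim_VW^{\Lambda^1}\cdot\qdim_VW^{\Lambda^2}
=\sum_{\Lambda^3}N_{\Lambda^1,\Lambda^2}^{\Lambda^3}\qdim_VW^{\Lambda^3}.$$
A complementary summand has quantum dimension $0$, and so it is zero.
\end{proof}

Since $V\boxtimes W^\Lambda\cong W^\Lambda$, a special case is
\begin{equation}\label{shift}
M^{0,\alpha}\boxtimes M^{\Lambda,\lambda}\cong M^{\Lambda,\lambda+\alpha}
\qquad(\alpha\in Q).
\end{equation}
Thus the simple current property of $M^{0,\alpha}$ is obtained here as a
consequence. We use it to finish the classification.

\begin{thm}\label{class}
Let $\Lambda,\Lambda'\in P_+^k$, $\lambda\in\Lambda+Q$ and
$\lambda'\in\Lambda'+Q$. Then $M^{\Lambda,\lambda}\cong M^{\Lambda',\lambda'}$ if
and only if
$$\Lambda'=\Lambda^{(i)}\quad\text{and}\quad
\lambda'\in\lambda+k\Lambda_i+kQ_L\qquad\text{for some }i\in I.$$
The number of isomorphism classes of irreducible $K(\g,k)$-modules is
$|P_+^k|\,|Q/kQ_L|/|P/Q|$.
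\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{DR}(3) and (4). Conversely, suppose
that $M^{\Lambda,\lambda}\cong M^{\Lambda',\lambda'}$. By \eqref{shift},
$M^{\Lambda,\lambda+\alpha}\cong M^{\Lambda',\lambda'+\alpha}$ for every
$\alpha\in Q$. Comparing the eigenvalues of $L(0)$ by means of \eqref{vir}, we
find
$$n_\Lambda-\frac{\ip{\lambda+\alpha}{\lambda+\alpha}}{2k}\equiv
n_{\Lambda'}-\frac{\ip{\lambda'+\alpha}{\lambda'+\alpha}}{2k}\pmod{\Z}.$$
Subtracting the case $\alpha=0$ leaves $\ip{\lambda'-\lambda}{\alpha}\in k\Z$.
Hence $\lambda'-\lambda\in kQ^\circ$, and Lemma \ref{lattice} gives $i\in I$
with $\lambda'\in\lambda+k\Lambda_i+kQ_L$. By Theorem \ref{DR}(3) and (4),
$$M^{\Lambda^{(i)},\lambda'}\cong M^{\Lambda,\lambda}\cong M^{\Lambda',\lambda'},$$
so $\Lambda'=\Lambda^{(i)}$ by Lemma \ref{separate}.

There are $|P_+^k|\,|Q/kQ_L|$ pairs $(\Lambda,\lambda+kQ_L)$ with
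$\Lambda\in P_+^k$ and $\lambda\in\Lambda+Q$. By Theorem \ref{DR} they map onto
the set of isomorphism classes of irreducible $K$-modules. We have shown that
the fibre through $(\Lambda,\lambda+kQ_L)$ consists of the pairs
$(\Lambda^{(i)},\lambda+k\Lambda_i+kQ_L)$ with $i\in I$. By Lemma \ref{lattice}
their second entries are distinct, so every fibre has $|I|=|P/Q|$ elements.
\end{proof}

Theorems \ref{qdim}, \ref{class} and \ref{fusion} are, respectively, Theorems
4.5, 5.1 and 5.2 of \cite{ADJR}.

\end{document}
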